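\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\C{\mathcal C}
\def\X{\mathcal X}
\def\Mod{\operatorname{Mod}}
\def\phi{\varphi}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Tight fibre surfaces far from Hopf plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Every fibre surface supporting the tight contact structure on $S^3$ arises from a positive Hopf plumbing by cutting along arcs. We show that the number of cuts needed is unbounded, and can be at least a fixed multiple of the genus. The same holds for the number of stabilisations needed to make the monodromy a product of positive Dehn twists. On every closed contact $3$-manifold, the number of stabilisations in the Giroux correspondence is unbounded, even for open books with the same page.
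\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A {\em fibre surface} is a page of an open book decomposition of $S^3$. It is a {\em Hopf plumbing} if it can be built from a disk by successively plumbing Hopf bands, and it is {\em tight} if its open book supports the standard contact structure. The boundaries of tight fibre surfaces are the strongly quasipositive fibred links \cite{He}. They include the torus links, the positive braid links and all plumbings of positive Hopf bands.

In \cite{Mi}, Misev studies the arcs along which such surfaces can be cut without losing fibredness. He shows that the plumbings along the trees $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ have finitely many of these arcs, and that every cut leads to a Hopf plumbing again. All other positive tree-like plumbings have infinitely many. In general, repeated cutting leaves the class of Hopf plumbings. In fact, by Giroux's theorem \cite{Gi,BHH,LV}, {\em every} tight fibre surface is obtained from a positive Hopf plumbing by finitely many cuts. How many are needed?

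Following Baader and Misev \cite{BM}, the {\em stabilisation height} of a fibre surface is the least number of Hopf bands, of either sign, that have to be plumbed to it to obtain a Hopf plumbing. It is finite by Giroux and Goodman's solution \cite{GG} of Harer's problem \cite{Ha}. It is unbounded in families related by Stallings twists (\cite{BM}, see also \cite{Ta}), but surfaces admitting Stallings twists are not tight. Tight fibre surfaces that are not Hopf plumbings were found by Melvin and Morton \cite{MM} and by Etnyre and Li \cite{EL}. Their arguments give the lower bound one, and we know of no larger bound in the tight case.

\begin{theorem} \label{thm:1} For every $k\geq 1$ there is a tight fibre surface $S_k$ of genus $11k$, bounded by a hyperbolic knot, whose stabilisation height is at least $k$. In particular, $S_k$ cannot be obtained from a positive Hopf plumbing by fewer than $k$ cuts preserving fibredness.
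\end{theorem}

An open book for a Stein fillable contact structure has, after enough stabilisations, a monodromy that is a product of positive Dehn twists \cite{Gi}. Baker, Etnyre and Van Horn-Morris \cite{BEV} and Wand \cite{Wa} discovered that stabilising can be necessary. No fixed number of stabilisations is enough, even for the standard sphere:

\begin{theorem} \label{thm:2} If fewer than $k$ Hopf bands are plumbed to $S_k$, then the monodromy of the resulting surface is not a product of positive Dehn twists.
\end{theorem}

The same surfaces give a lower bound in the Giroux correspondence for all contact manifolds.

\begin{theorem} \label{thm:3} For every closed contact $3$-manifold $(M,\xi)$ there is a constant $c$ with the following property. For every $k\geq 1$ there are two open books supporting $\xi$, with homeomorphic pages of genus at most $11k+c$, that cannot be made isomorphic by plumbing fewer than $k-c$ Hopf bands to each.
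\end{theorem}

Theorem~\ref{thm:3} may be compared with the counterexamples of Hass, Thompson and Thurston \cite{HTT} to the stabilisation conjecture for Heegaard splittings. However, Heegaard splittings do not detect our examples. By Waldhausen's theorem \cite{Wal}, the splitting defined by $S_k$ is standard, and so the two open books constructed for Theorem~\ref{thm:3} define equivalent splittings.

To prove the theorems, we count Dehn twists. The monodromy of a Hopf plumbing $P$ is a product of $b_1(P)$ twists. For the $(2,1)$-cable of the trefoil, the example of \cite{MM}, this fails for a parity reason. We attach many copies of its fibre to one large fibre surface $Z$ by Murasugi sums, along polygons that are very far apart in the curve graph of $Z$. This forces every short factorisation of the monodromy to split into separate parts, one for each copy. Each part then needs an extra twist of its own.

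The parity obstruction is a mod $2$ version of the arguments in \cite{MM,BEV}. The use of long generic words to split the solutions of an equation goes back to Merzlyakov \cite{Me}, and we carry it out in a hyperbolic space constructed by Bestvina, Bromberg and Fujiwara \cite{BBF}. The genus of our examples grows with $k$, which leaves a question open: is the stabilisation height of a tight fibre surface bounded in terms of its first Betti number?

\subsection*{Plan of the article}
Section~\ref{sec:twists} reduces the three theorems to a lower bound on a number of Dehn twists, Theorem~\ref{thm:4}. The surfaces $S_k$ and their monodromies are described in Section~\ref{sec:surfaces}.

In Section~\ref{sec:count}, we state the splitting result (Proposition~\ref{prop:split}) and the hyperbolicity of the knots (Proposition~\ref{prop:pA}), and deduce Theorem~\ref{thm:4} by linear algebra over $\F_2$. The two propositions are proved in Section~\ref{sec:proofs}.

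\section{Hopf plumbing and the number of Dehn twists} \label{sec:twists}

All surfaces are compact, connected and oriented. Mapping classes in $\Mod(P)$ fix $\partial P$ pointwise and are extended by the identity to any surface containing $P$. A {\em twist} is a right or left handed Dehn twist about a simple closed curve.

We recall that a Murasugi sum of fibre surfaces is a fibre surface, whose monodromy is the product of the monodromies of the summands \cite{Ga}. It is tight if the summands are tight \cite{To}. In particular, plumbing a Hopf band attaches one $1$-handle and multiplies the monodromy by one twist.

\begin{remark} \label{rem:cuts}
A tight fibre surface has right-veering monodromy \cite{HKM}. Hence an arc that preserves fibredness is clean, and cutting along it deplumbs a positive Hopf band (see \cite{BIRS} and \cite[Section~2]{Mi}). The result is tight again. Thus the second statement of Theorem~\ref{thm:1} follows from the first.
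\end{remark}

\begin{theorem} \label{thm:4} For every $k\geq 1$ there is a tight fibre surface $S=S_k$ of genus $11k$, with connected boundary and pseudo-Anosov monodromy $\phi$, that has the following property. If $P$ is obtained from $S$ by attaching fewer than $3k$ one-handles, then $\phi$ is not a product of fewer than $24k$ twists in $\Mod(P)$.
\end{theorem}

Note that $b_1(S)=22k$. So $\phi$ needs $2k$ more twists than the monodromy of a Hopf plumbing of the same size.

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
The knot $\partial S$ is hyperbolic by Thurston's theorem. Let $P$ be obtained from $S$ by plumbing $j<k$ Hopf bands, and let $\Phi$ be its monodromy. If $\Phi$ were a product of $b_1(P)=22k+j$ twists, then $\phi$ would be a product of $22k+2j<24k$ twists in $\Mod(P)$, contradicting Theorem~\ref{thm:4}. In particular, $P$ is not a Hopf plumbing.

Suppose now that $\Phi$ is a product of $m$ positive twists. A null-homologous curve in $P$ bounds a subsurface. By the chain relation, its twist is a product of positive twists about non-separating curves. We may therefore assume that all $m$ curves are homologically non-trivial. They define a Lefschetz fibration over the disk, whose total space is a Stein domain bounded by $S^3$ \cite{LP}. Such a domain is diffeomorphic to the $4$-ball \cite{El}. Hence $\chi(P)+m=1$, that is, $m=b_1(P)$, which we have just excluded.
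\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Choose an open book $(F,f)$ supporting $\xi$ \cite{Gi}. Choose $c\geq b_1(F)$ such that $f$ is a product of at most $c$ twists. Let $S'$ be the fibre surface of the torus knot $T(2,22k+1)$. It is tight and homeomorphic to $S$, and its monodromy is a product of $22k$ twists. The boundary connected sums $F\natural S$ and $F\natural S'$ are homeomorphic pages of open books supporting $\xi$.

Suppose that these open books become isomorphic after plumbing $j<k-c$ bands to each, and let $P$ be the common page. It is obtained from $S$ by attaching $b_1(F)+j<k$ handles. Comparing the two descriptions of the monodromy of $P$ expresses $\phi$ as a product of at most $22k+2j+2c<24k$ twists. This contradicts Theorem~\ref{thm:4}.
\end{proof}

\section{The fibre surfaces and their monodromies} \label{sec:surfaces}

From now on, $k$ is fixed, $r=2k$, and homology is taken with coefficients in $\F_2$. A twist about a curve of class $v$ acts on homology as the {\em transvection} $x\mapsto x+\langle x,v\rangle v$, whatever its sign.

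\subsection*{The cable of the trefoil}
Let $B$ be the fibre surface of the $(2,1)$-cable of the positive trefoil, and let $\psi$ be its monodromy. The surface $B$ has genus two and connected boundary. It is tight, since positive cabling of the binding preserves the supported contact structure \cite{BEV}.

\begin{lemma} \label{lem:cable} On $H_1(B)$, the map $\psi-1$ is invertible, and $\psi$ is not a product of four non-trivial transvections.
\end{lemma}

\begin{proof} For the monodromy of any fibred knot in $S^3$, the determinant of $\psi-1$ is the value of the Alexander polynomial at $1$, which is odd.

The surface $B$ consists of two copies of the trefoil fibre, joined by a band. The map $\psi$ exchanges the homology groups of the two copies, and $\psi^2$ acts on each of them as the trefoil monodromy, which has order three modulo $2$. Hence $\psi$ has order six in $\mathrm{Sp}_4(\F_2)$. This group is isomorphic to the symmetric group on six letters, in which every element of order six is odd. The non-trivial transvections are all conjugate and generate the group, so they are odd as well. A product of four of them is even.
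\end{proof}

\subsection*{The central surface}
Let $Z$ be the fibre surface of $T(2,14k+1)$, with monodromy $\phi_Z$. It is tight and has genus $7k$. As above, $\phi_Z-1$ is invertible on $H_1(Z)$.

Let $\Gamma$ be the quotient of $\Mod(Z)$ by the twist about $\partial Z$. It acts on the curve graph $\C(Z)$, which is hyperbolic, and pseudo-Anosov classes have quasi-geodesic orbits \cite{MaMi}. The action is {\em acylindrical} \cite{Bo}: for every $C$, the number of elements that move two sufficiently distant vertices by at most $C$ is bounded in terms of $C$.

\begin{lemma} \label{lem:generic} There are $X_1,\ldots,X_r\in\Mod(Z)$, acting trivially on $H_1(Z)$, whose images $x_1,\ldots,x_r\in\Gamma$ are pseudo-Anosov and have the following property. If $gx_i^ag^{-1}=x_j^b$ with $g\in\Gamma$ and $a\neq0$, then $i=j$ and $g$ is a power of $x_j$.
\end{lemma}

\begin{proof} For a group acting acylindrically and coboundedly on a hyperbolic graph, Hull \cite[Lemma~5.6]{Hu} proves the following. A non-elementary subgroup that normalises no non-trivial finite subgroup contains any number of pairwise non-commensurable loxodromic elements $x$ with $E(x)=\langle x\rangle$. Here $E(x)$ consists of the elements that conjugate some non-zero power of $x$ to a power of $x$ (see \cite[Corollary~6.6]{DGO}).

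We apply this to the kernel of the action of $\Gamma$ on $H_1(Z)$. It has finite index, so it is non-elementary. If it normalises a finite subgroup, then each element of that subgroup commutes with a power of every twist. Such an element fixes every curve, so it is trivial.
\end{proof}

\subsection*{The Murasugi sums}
Write $B$ as a disk $D$ with four bands, attached along intervals $e_1,\ldots,e_8\subset\partial D$, numbered cyclically. We embed $D$ in $Z$ as follows.

Place $D$ in a larger disk, like a star with eight legs, so that it meets the boundary exactly in the $e_s$. Remove an open disk from the interior of each of the eight complementary regions. Glue a connected surface of genus $7k-7$ with eight boundary components to the resulting circles $c_1,\ldots,c_8$. The result is homeomorphic to $Z$, and we identify it with $Z$.

An arc in $D$ from $e_s$ to $e_{s+1}$ is homologous to $c_s$ relative to $\partial Z$, and the only relation among the $c_s$ in $H_1(Z,\partial Z)$ is $\sum c_s=0$. Consequently:
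\begin{itemize}
\item[$(*)$] the four arcs in $D$ that join the two feet of a band are linearly independent in $H_1(Z,\partial Z)$.
\end{itemize}

Choose $r$ disjoint intervals in $\partial Z$. For each $j$, slide the legs of $D$ along $\partial Z$ into the $j$-th interval, and call the resulting polygon $D_j\subset Z$. Attach four bands to $Z$ so that, together with $D_j$, they form a copy $B_j$ of $B$. Let
\[ S=Z\cup B_1\cup\ldots\cup B_r. \]
The feet of the bands of $B_j$ lie in their own interval of $\partial Z$, in the same cyclic order as on $\partial D$. Hence $\partial S$ is connected, like $\partial B$, and $S$ has genus $7k+2r=11k$.

Let $\psi_j\in\Mod(S)$ be the copy of $\psi$ supported in $B_j$. For an integer $N>0$, put
\begin{equation} \label{eq:word}
\phi=\phi_Z\cdot X_1^N\psi_1X_1^{-N}\cdot X_2^N\psi_2X_2^{-N}\cdots X_r^N\psi_rX_r^{-N}.
\end{equation}
This is the monodromy of the iterated Murasugi sum of $Z$ with $r$ copies of $B$ along the polygons $X_j^N(D_j)$. Therefore $(S,\phi)$ is a tight fibre surface for every $N$. The surface $S_k$ will be the one obtained for a sufficiently large $N$.

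\section{Counting twists modulo two} \label{sec:count}

Embed $S$ in a closed surface $\Sigma$ of genus $14k-1$. Put $H=H_1(\Sigma)$, and let $H_Z$ and $H_j$ be the images of $H_1(Z)$ and $H_1(B_j)$ in $H$. These subspaces are non-degenerate for the intersection form. The classes $X_j$ act trivially on $H$.

Write $p_j\colon H\to H_j$ for the orthogonal projection. By $(*)$ and Poincar\'e duality in $Z$, no non-zero class in $H_j$ is orthogonal to $H_Z$. Since $\psi_j$ is the identity on $H_j^\perp$, Lemma~\ref{lem:cable} gives
\begin{equation} \label{eq:onto}
p_j(H_Z)=H_j\qquad\text{and}\qquad(\psi_j-1)H_Z=H_j.
\end{equation}

\begin{definition} An element of $\Mod(\Sigma)$ is {\em exterior} if it has a representative that is the identity on $Z$.
\end{definition}

Exterior classes form a subgroup. They commute with $\Mod(Z)$ and fix $H_Z$ pointwise.

\begin{proposition} \label{prop:split} Let $N$ be sufficiently large, and suppose that $\phi$ is a product of $m\leq 24k$ twists in $\Mod(\Sigma)$. Then there are exterior classes $h_1,\ldots,h_r$ and a decomposition $m=m_0+m_1+\ldots+m_r$ such that, as automorphisms of $H$,
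\begin{enumerate}
\item $\psi_jh_j^{-1}$ is a product of $m_j$ transvections, for $j=1,\ldots,r$;
\item $\phi_Zh_1\cdots h_r$ is a product of $m_0$ transvections.
\end{enumerate}
\end{proposition}

\begin{proposition} \label{prop:pA} For sufficiently large $N$, the class $\phi\in\Mod(S)$ is pseudo-Anosov.
\end{proposition}

Both propositions are proved in Section~\ref{sec:proofs}. We first show how they imply Theorem~\ref{thm:4}.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Fix $N$ large enough for both propositions. A surface $P$ as in the theorem has genus at most $14k-1$. Capping off its boundary, with some added genus if necessary, extends the embedding $S\subset\Sigma$ to $P$. It therefore suffices to show that a factorisation of $\phi$ into $m\leq24k$ twists in $\Mod(\Sigma)$ has $m=24k$.

Apply Proposition~\ref{prop:split}. We use that if $u$ is a product of transvections along $v_1,\ldots,v_l$, then the image of $u-1$ lies in the span of the $v_i$, and $u$ fixes the orthogonal complement of that span.

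The map $u=\phi_Zh_1\cdots h_r$ agrees with $\phi_Z$ on $H_Z$. So the image of $u-1$ contains $H_Z$, and $m_0\geq14k$.

For $j\geq1$, the map $u=\psi_jh_j^{-1}$ agrees with $\psi_j$ on $H_Z$. By \eqref{eq:onto}, the image of $u-1$ contains $H_j$, so $m_j\geq4$. Suppose that $m_j=4$. Then the four vectors form a basis of $H_j$, and $u$ is the identity on $H_j^\perp$. For $z\in H_Z$ we obtain
\[ (u-1)p_j(z)=(u-1)z=(\psi_j-1)z=(\psi_j-1)p_j(z). \]
By \eqref{eq:onto} again, $u=\psi_j$ on $H_j$. Thus $\psi$ is a product of four non-trivial transvections of $H_1(B)$, contradicting Lemma~\ref{lem:cable}. Hence $m_j\geq5$, and $m\geq14k+5r=24k$.
\end{proof}

\section{Proof of Propositions~\ref{prop:split} and~\ref{prop:pA}} \label{sec:proofs}

Let $\mathbf Y$ be the orbit of the isotopy class of $Z$ under $\Mod(\Sigma)$. The genus of $Z$ is more than half the genus of $\Sigma$, so no two members of $\mathbf Y$ are disjoint. None is properly contained in another, since they are homeomorphic. Hence distinct members $W,W'$ {\em overlap}: the boundary of each one cuts the other, that is, it has a non-empty subsurface projection to the curve graph of the other.

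For curves $\gamma,\gamma'$ cutting $W$, let $d_W(\gamma,\gamma')$ be the diameter of the union of their projections to $\C(W)$. We use the following facts, in which $\theta$ is a suitable constant.
\begin{itemize}
\item[(a)] If $W\neq W'$ and $d_W(\gamma,\partial W')\geq\theta$, then $\gamma$ cuts $W'$ and $d_{W'}(\gamma,\partial W)<\theta$. This is Behrstock's inequality \cite{Be}.
\item[(b)] For given $\gamma,\gamma'$, only finitely many $W\in\mathbf Y$ satisfy $d_W(\gamma,\gamma')\geq\theta$ \cite[Section~5]{BBF}.
\item[(c)] The group $\Mod(\Sigma)$ acts by isometries on a Gromov hyperbolic graph $(\X,d)$ with integer edge lengths. It contains the graphs $\C(W)$, $W\in\mathbf Y$, as disjoint, isometrically embedded subgraphs, on whose union the action is the natural one. For $W\neq W'$, the nearest point projection of $\C(W')$ to $\C(W)$ has uniformly bounded diameter \cite[Theorems~A and~B, Section~5]{BBF}.
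\end{itemize}

Fix a vertex $o\in\C(Z)\subset\X$. Each sequence $(X_j^ao)_{a\in\Z}$ is a quasi-geodesic in $\X$, and exterior classes fix it pointwise. The next lemma is a standard consequence of acylindricity (compare \cite{BF}).

\begin{lemma} \label{lem:axes} For every $C$ there is an $L$ with the following property. Let $g\in\Mod(\Sigma)$, and suppose that $gX_i^ao$ lies within distance $C$ of $\langle X_j\rangle o$ for $L$ consecutive integers $a$. Then $i=j$ and $g=X_j^eh$, for some $e\in\Z$ and some exterior class $h$.
\end{lemma}

\begin{proof} The given points lie in $\C(g(Z))$ and within distance $C$ of $\C(Z)$. For large $L$, fact (c) forces $g(Z)=Z$. Let $\bar g\in\Gamma$ be the class induced by $g$.

For each of the given integers $a$, choose $b(a)$ with $d(gX_i^ao,X_j^{b(a)}o)\leq C$, and put $w_a=x_j^{-b(a)}\bar gx_i^a$. Fix $n>0$, depending only on $C$, so that $o$ and $x_i^no$ are far enough apart for acylindricity with displacement $2C$. Except for the last $n$ values of $a$, we have
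\[ d(w_ao,o)\leq C,\qquad d\big(w_ax_i^no,\;x_j^{b(a+n)-b(a)}o\big)\leq C. \]
The difference $b(a+n)-b(a)$ is bounded in terms of $C$. If it takes the same value for $a$ and $a'$, then $w_{a'}^{-1}w_a$ moves both $o$ and $x_i^no$ by at most $2C$. So the number of distinct elements among these $w_a$ is bounded in terms of $C$.

For large $L$, we find $a\neq a'$ with $w_a=w_{a'}$, that is, $\bar gx_i^{a-a'}\bar g^{-1}=x_j^{b(a)-b(a')}$. By Lemma~\ref{lem:generic}, $i=j$ and $\bar g=x_j^e$ for some $e$. Then $X_j^{-e}g$ is exterior.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
In this proof, {\em bounded} means bounded independently of $N$ and of the factorisation. There are finitely many conjugacy classes of twists in $\Mod(\Sigma)$. Hence there is a constant $C_0$ such that every twist $t$ moves some vertex of $\X$ by at most $C_0$. Let $\|t\|$ be the least distance from $o$ to such a vertex.

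\smallskip
{\em Step 1. A minimal relation.}
Regard the right hand side of \eqref{eq:word} as a word in the letters $\phi_Z$, $\psi_j$, $X_j^{\pm1}$. By assumption, we can insert $m$ twists into it as extra letters so that the product becomes trivial. Among all ways of doing so, with any $m$ twists at any positions, choose one for which the sum of the numbers $\|t\|$ is least. Write it as
\[ s_1s_2\cdots s_\Lambda=1, \]
and put $q_l=s_1\cdots s_l$ and $z_l=q_lo$ for $0\leq l\leq\Lambda$.

Let $s_i=t$ be an inserted twist. Choose a vertex $y$ with $d(o,y)=\|t\|$ and $d(y,ty)\leq C_0$, and put $y_i=q_{i-1}y$ and $y_i'=q_iy$. Then
\[ d(z_{i-1},y_i)=d(z_i,y_i')=\|t\|,\qquad d(y_i,y_i')\leq C_0. \]
Choose geodesics $[z_{i-1},y_i]$ and $[y_i',z_i]$, and call them the {\em stems} of $t$. We claim that
\begin{equation} \label{eq:min}
d(z_l,y_i)\geq\|t\|-C_0\quad\text{and}\quad d(z_l,y_i')\geq\|t\|-C_0\qquad\text{for all }l.
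\end{equation}

If $l<i$, let $u=s_{l+1}\cdots s_{i-1}$ and replace the subword $ut$ by $(utu^{-1})u$. This moves one inserted twist and leaves the others unchanged. The new twist moves $uy$ by at most $C_0$, so minimality gives $\|t\|\leq d(o,uy)=d(z_l,y_i)$. If $l\geq i$, let $u=s_{i+1}\cdots s_l$ and replace $tu$ by $u(u^{-1}tu)$. This gives $\|t\|\leq d(o,u^{-1}y)=d(z_l,y_i')$. Since $d(y_i,y_i')\leq C_0$, the claim follows.

Suppose that some $z_l$ lies within distance $\kappa$ of a point $x$ on the stem $[z_{i-1},y_i]$. By \eqref{eq:min},
\[ \|t\|-C_0\leq\kappa+d(x,y_i)=\kappa+\|t\|-d(z_{i-1},x). \]
Thus $d(z_l,z_{i-1})\leq2\kappa+C_0$. The same holds for the other stem. We have shown:
\begin{itemize}
\item[$(**)$] the points $z_l$ within distance $\kappa$ of a given stem form a set of diameter at most $4\kappa+2C_0$.
\end{itemize}

\smallskip
{\em Step 2. A polygon.}
The inserted twists divide the blocks $X_j^{\pm N}$ into at most $2r+m$ subwords of consecutive letters, which we call {\em runs}. The points $z_l$ along a run form a translate of a segment of $\langle X_j\rangle o$, so they form a quasi-geodesic with bounded constants.

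Following the word from $z_0=o$ to $z_\Lambda=o$, we obtain a closed polygon in $\X$. It has one side for each run, and one geodesic side of bounded length for each of the letters $\phi_Z,\psi_1,\ldots,\psi_r$. For each inserted twist, it has the two stems and a geodesic side $[y_i,y_i']$ of bounded length. The number $\nu$ of sides is bounded.

Fix $j$. The block $X_j^N$ contains a run of $A\geq N/(m+1)$ letters. Its side $R$ consists of the points $qX_j^ao$, $0\leq a\leq A$, where $q$ is the product of the letters preceding the run. Let $\rho\colon\X\to\{0,\ldots,A\}$ assign to a point the parameter of a nearest point of $R$.

The other sides form a path from the end of $R$ back to its beginning. So one of them, say $R'$, runs from a point $z$ to a point $z'$ with
\begin{equation} \label{eq:back}
\rho(z)-\rho(z')\geq A/\nu .
\end{equation}
By hyperbolicity, there is a bounded number $\kappa$ such that every point of $R$ with parameter between $\rho(z')+\kappa$ and $\rho(z)-\kappa$ lies within distance $\kappa$ of $R'$. The number of these consecutive points tends to infinity with $N$. For large $N$, the side $R'$ therefore is not one of the sides of bounded length, and by $(**)$ it is not a stem. Hence it belongs to a run, and consists of points $q'X_i^{\varepsilon b}o$ with $\varepsilon=\pm1$ and $b=0,1,2,\ldots$, where $q'$ is the product of the letters preceding that run.

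Lemma~\ref{lem:axes}, applied to $g=q'^{-1}q$, shows for large $N$ that $i=j$ and
\[ q^{-1}q'=X_j^{e}h_j,\qquad e\in\Z,\quad h_j\text{ exterior}. \]
In particular, $q'X_j^{\varepsilon b}o=qX_j^{e+\varepsilon b}o$, so $R$ and $R'$ lie on the same quasi-geodesic. If $\varepsilon=+1$, then $\rho$ is non-decreasing along $R'$ up to a bounded error, which contradicts \eqref{eq:back} for large $N$. So $\varepsilon=-1$, and the second run lies in the block $X_j^{-N}$.

\smallskip
{\em Step 3. The splitting.}
Let $U_j$ be the subword that starts with the first run and stops just before the second. Its value is $q^{-1}q'=X_j^eh_j$. It consists of the letter $\psi_j$, some letters $X_j^{\pm1}$, and a certain number $m_j$ of inserted twists. The subwords $U_1,\ldots,U_r$ are disjoint. Let $m_0$ be the number of inserted twists outside all of them.

Now pass to the action on $H$, where all letters $X_j^{\pm1}$ disappear. The subword $U_j$ gives an equation $T\psi_jT'=h_j$, where $T$ and $T'$ together consist of $m_j$ transvections. Transvections are involutions and their conjugates are transvections, so this proves (1). Replacing each $U_j$ by $h_j$ in the whole relation, we see that the word $\phi_Zh_1\cdots h_r$ becomes trivial after inserting $m_0$ transvections. This proves (2).
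\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pA}]
By the Nielsen--Thurston classification, it suffices to show that no essential, non-peripheral curve in $S$ is fixed by a positive power of $\phi$.

For $0\leq j\leq r$, let $W_j$ be the image of $Z$ under
\[ \phi_Z\cdot X_1^N\psi_1X_1^{-N}\cdots X_j^N\psi_jX_j^{-N}. \]
Then $W_0=Z$ and $W_r=\phi(Z)$. Extend the sequence to all integers by $W_{j+r}=\phi(W_j)$. By \eqref{eq:onto}, we have $\psi_j(Z)\neq Z$, so consecutive terms overlap.

Up to an error independent of $N$, the number $d_{W_j}(\partial W_{j-1},\partial W_{j+1})$ equals $d(X_j^No,X_{j+1}^No)$ for $1\leq j<r$, and $d(X_r^No,\phi_ZX_1^No)$ for $j=r$. These distances tend to infinity with $N$. Otherwise, arbitrarily long segments of $\langle X_j\rangle o$ and of a translate of $\langle X_i\rangle o$, with $i\neq j$, would stay uniformly close, contradicting Lemma~\ref{lem:axes}. For large $N$ we thus have
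\[ d_{W_j}(\partial W_{j-1},\partial W_{j+1})\geq3\theta\qquad\text{for all }j\in\Z. \]

Say that a curve $\gamma$ cutting $W_j$ is {\em before} $W_j$ if $d_{W_j}(\gamma,\partial W_{j+1})\geq\theta$, and {\em after} $W_j$ if $d_{W_j}(\gamma,\partial W_{j-1})\geq\theta$. At least one of the two holds. If $\gamma$ is before $W_j$, then (a) gives
\[ d_{W_{j+1}}(\gamma,\partial W_j)<\theta,\qquad\text{hence}\qquad d_{W_{j+1}}(\gamma,\partial W_{j+2})>2\theta. \]
In particular, $\gamma$ is before $W_{j+1}$. Likewise, if $\gamma$ is after $W_j$, then it is after $W_{j-1}$, and $d_{W_{j-1}}(\gamma,\partial W_j)<\theta$.

The curve $\partial W_i$ is after $W_{i-1}$, hence after every $W_j$ with $j<i$. So it cuts these surfaces, and the $W_j$ are pairwise distinct. Moreover, $d_{W_j}(\partial W_0,\partial W_{j+1})<\theta$ for all $j\leq-2$.

Let $\gamma$ be fixed by a positive power of $\phi$, and suppose that it is before some $W_j$. By periodicity, it is before all of them, so $d_{W_j}(\gamma,\partial W_{j+1})>2\theta$ for all $j$. Then $d_{W_j}(\gamma,\partial W_0)>\theta$ for all $j\leq-2$, contradicting (b). Symmetrically, $\gamma$ is not after any $W_j$. Hence $\gamma$ cuts none of the $W_j$.

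It remains to check that $W_0,\ldots,W_r$ fill $S$. The homology of $W_j$ is $\phi_Z\psi_1\cdots\psi_j(H_Z)$. The map $\phi_Z\psi_1\cdots\psi_{j-1}$ is the identity modulo $H_Z+H_1+\ldots+H_{j-1}$. By \eqref{eq:onto} and induction, the homology groups of $W_0,\ldots,W_j$ span $H_Z+H_1+\ldots+H_j$. For $j=r$, this is all of $H_1(S)$. So the connected subsurface of $S$ filled by $W_0,\ldots,W_r$ has the same genus as $S$. Since $\partial S$ is connected, this subsurface is $S$ itself. Therefore $\gamma$ is inessential or peripheral.
\end{proof}

\end{document}
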